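\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dlog}{\,d\!\log}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{On the de Rham-Witt complex of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13F35; Secondary 11S15, 19D55}
\keywords{de Rham-Witt, rings of integers, ramification, Swan conductor}

\begin{abstract}
We study the integral structure of the absolute de Rham-Witt complex of the ring of integers $A$ of a number field, at every prime. The formula known for $\Z$ extends to $\W_S\Omega^1_A\cong\bigoplus_{m\in S}A/m\fd$, with $\fd$ the different, if and only if $A$ is tamely ramified. For arbitrary ramification, with or without log poles, the multiplicities of the cyclic summands are differences of Swan conductors of the cyclotomic tower, apart from a bounded number of summands that one finite computation determines. For cyclotomic fields we give all the groups in closed form.
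\end{abstract}
\maketitle

\section{Introduction}

Outside characteristic $p$, where it goes back to Bloch, Deligne and Illusie \cite{Ill}, the absolute de Rham-Witt complex $W_n\Omega^*_A$ is due to Hesselholt and Madsen at odd primes \cite{HM04} and to Costeanu at the prime $2$ \cite{C}. The big complex $\W_S\Omega^*_A$ of \cite{HM01,He15}, indexed by the finite sets $S$ of positive integers that are closed under taking divisors, combines all primes. These complexes are algebraic approximations to $\operatorname{TR}$, and so enter computations in algebraic $K$-theory.

Few of their groups are known in characteristic zero. The basic result is
\begin{equation}\label{forZ}
W_n\Omega^1_{\Z_{(p)}}=\bigoplus_{s<n}\Z/p^s\cdot dV^s(1),
\end{equation}
proved in \cite[Example 1.2.4]{HM04} for $p$ odd and in \cite[Theorem 4.1]{C} for $p=2$. Costeanu also treats $\Z_{(p)}$ with its canonical log-structure. Since then Hesselholt has shown that $\W_S\Omega^1_\Z=\bigoplus_{m\in S}\Z/m$ \cite[Theorem 6.1]{He15}, and Davis has treated the unramified rings $W(k)$ for $p$ odd \cite{D}. For ramified discrete valuation rings and $p$ odd, the log complex is known modulo $p$ \cite[\S3]{HM03}, \cite{GH}. Our subject is the integral structure in the ramified case, at all primes.

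Section 2 collects what we need about Witt complexes and Witt vectors. In Section 3 we present the one-forms of a discrete valuation ring by generators and relations, and show that the complex vanishes in higher degrees.

The main results are in Section 4. Let $A$ be the ring of integers of a number field and $\fd$ its different. Theorem \ref{global} states that the groups
\[\W_S\Omega^1_A\qquad\text{and}\qquad\bigoplus_{m\in S}A/m\fd\]
have the same order, and that they are isomorphic for all $S$ exactly when $A$ is tamely ramified. The summands on the right are the groups $\operatorname{THH}_{2m-1}(A)$ of Lindenstrauss and Madsen \cite{LM}.

Under wild ramification the different has to be replaced by finer invariants. Let $\cO$ be the strict henselization of $A$ at a prime above $p$, with fraction field $K$ and ramification index $e$. Let $\sw_v$ be the largest upper ramification break of $K(\mu_{p^v})/K$, or $0$ if this extension is trivial. Theorem \ref{wild} states that the number $m_j(n)$ of cyclic summands of length $j$ in $W_n\Omega^1_\cO$, and also in its log version, is
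\[m_j(n)=\sw_{j+1}-\sw_j\qquad\text{for}\quad 1\le j\le n-(4+\lfloor\log_pe\rfloor)^2.\]
There is no hypothesis on $p$ or $K$. For large $n$ the remaining multiplicities depend only on $n-j$, and they can be read from one explicit matrix. We do not have a closed formula for them in general. We do have one for tame fields and for all cyclotomic fields (Theorems \ref{tame} and \ref{cyclo}). For instance, at $p=2$,
\[W_n\Omega^1_{\Z_{(2)}[i]}\cong(\Z/4)^3\oplus\bigoplus_{j=3}^n(\Z/2^j)^2\qquad(n\ge2).\]

The appendix contains the computation in Galois cohomology that produces the numbers $\sw_v$. It uses a theorem of Hogadi and Pisolkar \cite{HP}, conjectured by Hesselholt \cite{He04}, and a basis introduced by Sen \cite{Sen}.

We use \cite{Se} for ramification theory and group cohomology. The $p^v$-torsion of a module $M$ is written $M[p^v]$, and restriction maps are often omitted from the notation.

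\section{Generalities: Witt complexes, polynomial rings, and Witt vectors}

Fix a prime $p$. We use the $p$-typical Witt complexes of \cite{HM04} and \cite{C}, and put $\eta=\dlog[-1]$. Then $2\eta=0$, $F\eta=\eta$, and
\begin{gather*}
FV=p,\qquad V(x)y=V(xFy),\qquad Vd=p\,dV,\\
FdV=d+\eta,\qquad dd=\eta d,\qquad Fd[a]=[a]^{p-1}d[a].
\end{gather*}
For $p$ odd $\eta=0$. For $p=2$ we have $\eta=dh$ with $h=\sum_{s\ge1}2^{s-1}V^s(1)$ \cite[Proposition 2.6]{C}. A log Witt complex has in addition closed, $F$-invariant elements $\dlog m$ with $[m]\dlog m=d[m]$. We include among its axioms $(\dlog m)^2=\eta\dlog m$. This is automatic for $p$ odd and has no effect in degrees $\le1$.

The de Rham-Witt complex is generated by $W_n(A)$, $dW_n(A)$ and the elements $\dlog m$. The kernel of restriction to level $s$ is the sum $\operatorname{Fil}^s$ of the images of $V^s$ and $dV^s$ (\cite[\S3]{C}, \cite[Lemma 3.2.4]{HM03}).

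Let $\Lambda$ be the strict henselization of $\Z_{(p)}$, with residue field $k=\overline{\mathbb F}_p$ and Frobenius $\varphi$. It acts on Witt vectors through the ring map $\lambda:\Lambda\to W_n(\Lambda)$ with ghost components $\varphi^s$. Then $d$ is linear, and $F$ and $V$ are semilinear. For a $\Z_{(p)}$-algebra $A$ the $V$-filtration shows that $W_n(\Lambda\otimes A)=\Lambda\otimes W_n(A)$. So \'etale base change \cite[Theorem C]{He15} gives
\begin{equation}\label{base}
W_n\Omega^q_{\Lambda\otimes A}=\Lambda\otimes W_n\Omega^q_A.
\end{equation}

Put $P=\Lambda[z]$ and $\theta=z\,d/dz$, and extend $\lambda$ by $\lambda(z)=[z]$. Every Witt vector over $P$ or $P[1/z]$ is uniquely a sum $\sum_sV^s\lambda(f_s)$. For $i>0$ we read $V^s([z]^i)\dlog z$ as $V^s([z]^{i-1}d[z])$.

\begin{lemma}\label{poly}
The map $(a,b)\mapsto a\dlog z+db$ identifies $W_n\Omega^1_P$ with the quotient of $W_n(zP)\oplus W_n(P)$ by the elements $(V^s\lambda(\theta f),-p^sV^s\lambda(f))$, for $s<n$ and $f\in P$. The same holds for $P[1/z]$, with both summands equal to $W_n(P[1/z])$.
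\end{lemma}

\begin{proof}
By \eqref{base} we may replace $\Lambda$ by $\Z_{(p)}$. The stated elements map to zero since $p^sdV^s=V^sd$. Give $V^s[z]^i$ the $z$-degree $i/p^s$. In $z$-degree zero the first claim is \eqref{forZ}.

Let $j/p^r>0$ be in lowest terms. By \cite[Theorem B]{HM04} and \cite[\S4.2]{C}, the one-forms of this $z$-degree are uniquely of the form
\[\omega[z]^j+a[z]^{j-1}d[z]\quad(r=0),\qquad V^r(\omega[z]^j)+dV^r(a[z]^j)\quad(r>0),\]
with $\omega\in W_{n-r}\Omega^1_{\Z_{(p)}}$ and $a\in W_{n-r}(\Z_{(p)})$. By \eqref{forZ} and the Leibniz rule they lie in the image of our map, and they form the module $\bigoplus_{t<n-r}(\Z_{(p)}\oplus\Z/p^t)$. The quotient in the statement is $\bigoplus_{t<n-r}\Z_{(p)}^2/(jp^t,-p^{r+t})$ in this $z$-degree, an isomorphic module. A surjection between isomorphic finitely generated modules is bijective.

The complex of $P[1/z]$ is obtained by inverting $[z]$. This element acts by $(a,b)\mapsto([z](a-b),[z]b)$, which is an automorphism of the quotient proposed for $P[1/z]$. The second claim follows.
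\end{proof}

From now on $\cO$ is a discrete valuation ring that is a finite extension of $\Lambda$. We write $K$ for its fraction field, $e$ for its degree, $\fm=(\pi)$ for its maximal ideal, and $\fd$ for its different. Lengths are taken over $\Lambda$. Put $N_0=0$ and
\[N_s=e(1+p^{-1}+\dots+p^{1-s})<pe/(p-1).\]
For $\fj=\cO$ let $\Gamma$ be the union over $s<n$ of the sets $p^{-s}\Z\cap[N_s,N_{s+1})$. For $\fj=\fm$ use the intervals $(N_s,N_{s+1}]$ instead. In both cases $\Gamma$ has $ne$ elements.

\begin{lemma}\label{weights}
The $k$-vector space $W_n(\fj)/p$ has a valuation, called weight, with set of values $\Gamma$. It is unchanged by units of $W_n(\cO)$. The element $V^s[\pi]^i$ has weight $N_s+i/p^s$ if this number is in $\Gamma$, and is zero otherwise. Moreover
\[W_n(\fj)/p=Z_\fj\oplus U_\fj,\]
where the non-zero $[\pi]^i$ form a basis of $Z_\fj$, and the non-zero $V^s[\pi]^i$ with $s\ge1$ and $p\nmid i$ form a basis of $U_\fj$.
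\end{lemma}

\begin{proof}
Let $C$ be a completed algebraic closure of $K$, and normalize the valuation of the tilt $\cO_C^\flat$ so that $\pi^\flat$ has value $1$. By \cite[\S3]{BMS} there are surjections $W(\cO_C^\flat)\to W_n(\cO_C)$, compatible with restriction and Frobenius, that take $[y]$ to $[y^\sharp]$. The kernel is generated by $\xi\varphi^{-1}(\xi)\cdots\varphi^{1-n}(\xi)$, where $\xi$ modulo $p$ has valuation $e$. Thus $W_n(\cO_C)/p$ is the quotient of $\cO_C^\flat$ by the elements of valuation $\ge N_n$.

As $F$ is surjective, $V^s(1)$ generates the kernel of restriction to level $s$, and so has valuation $N_s$. Hence $V^s[\pi]^i=[\pi^{i/p^s}]V^s(1)$ has valuation $N_s+i/p^s$. The elements with $0\le i<e$ and $s<n$ form a basis of $W_n(\cO)/p$, and their valuations run through $\Gamma$ without repetition. So $W_n(\cO)/p$ embeds in $W_n(\cO_C)/p$ and inherits the valuation. For $\fj=\fm$ use $1\le i\le e$, divide by $[\pi^{1/p^{n-1}}]$ before reducing modulo $p$, and add $p^{1-n}$ to the valuation.

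Finally, the two families in the statement contain exactly one element of each weight. Indeed, an element of $\Gamma$ with exact denominator $p^s>1$ exceeds $N_s\in p^{1-s}\Z$, so it is $N_s+i/p^s$ with $i>0$ prime to $p$.
\end{proof}

\section{The de Rham-Witt complex of a discrete valuation ring}

We treat two cases together.
\begin{itemize}
\item The \emph{non-log case}: $M_n=W_n\Omega^1_\cO$, $\fJ=zP$, and $x$ is a unit or a uniformizer with $\cO=\Lambda[x]$.
\item The \emph{log case}: $M_n=W_n\Omega^1_{(\cO,\cO\smallsetminus0)}$, $\fJ=P$, and $x=\pi$.
\end{itemize}
Let $I=(\Phi)$ be the kernel of $P\to\cO$, $z\mapsto x$, with $\Phi$ monic, and let $\fj=\fJ/\fJ I\subset\cO$. We also write $\lambda$ for the composite $P\to W_n(\cO)$. After \S\ref{genrel} we take $x=\pi$ unless we say otherwise.

\subsection{Generators and relations}\label{genrel}
The sequence in part (ii) below has the same form as those in \cite[\S3]{HM03} and \cite[Theorem B]{D}.

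\begin{prop}\label{pres}
\begin{itemize}
\item[(i)] The map $(a,b)\mapsto a\dlog x+db$ induces an isomorphism
\[\bigl(W_n(\fj)\oplus W_n(\cO)\bigr)\Big/\sum_{s<n,\ i\ge0}\Lambda\cdot\bigl(iV^s[x]^i,\,-p^sV^s[x]^i\bigr)\cong M_n.\]
\item[(ii)] We have $M_1=\fj/x\Phi'(x)\cO$, and for $s<n$ there is an exact sequence
\[0\to M_1\xrightarrow{V^s}\operatorname{Fil}^sM_n/\operatorname{Fil}^{s+1}M_n\to\cO/p^s\to0,\]
in which $dV^s[b]$ maps to $b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $E_n$ be $W_n\Omega^1_P$ in the non-log case, and the part of $W_n\Omega^1_{P[1/z]}$ of $z$-degree $\ge0$ in the log case. By Lemma \ref{poly}, the maps $V^s\lambda$ identify $E_n$ with
\[\bigoplus_{s<n}C_s,\qquad C_s=(\fJ\oplus P)/\{(\theta f,-p^sf):f\in P\}.\]
Put $J_n=W_n(I)E_n+dW_n(I)$. These submodules are stable under $F$, by the formulas for $Fd[a]$ and $FdV$. They are stable under $V$ because $V(g\,db)=V(g)dV(b)+\eta V(gb)$. So $W_n(\cO)\oplus E_n/J_n$ is a Witt complex over $\cO$, concentrated in degrees $\le1$. In the log case we set $\dlog(u\pi^j)=[u]^{-1}d[u]+j\dlog z$ for a unit $u$. The resulting map $M_n\to E_n/J_n$ is left inverse to the evident surjection $E_n/J_n\to M_n$. Hence $M_n=E_n/J_n$.

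For (i) we show by induction on $n$ that
\[J_n=W_n(\fJ I)\dlog z+dW_n(I).\]
The right side is contained in the left side, and by induction it contains $VJ_{n-1}$. It therefore contains $V(g)\omega=V(gF\omega)$ for $g\in W_{n-1}(I)$. For $g\in I$ it contains $[g]a\dlog z$, and it contains $[g]db$ because, for $b=\lambda(f)+Vb'$,
\begin{equation}\label{gdb}
[g]db=[g]\lambda(\theta f)\dlog z+d([g]Vb')-V(b'[g]^{p-1}d[g]).
\end{equation}

For (ii) we show that the first non-zero component of an element $\omega\in J_n$ lies in the image of $\fJ I\oplus I$. Write $\omega=a\dlog z+db$ with $a\in V^tW_{n-t}(\fJ I)$ and $b\in V^tW_{n-t}(I)$, and suppose that its component in $C_t$ vanishes. It suffices to rewrite $\omega$ with $t+1$ in place of $t$.

The $t$-th Witt coordinates of $(a,b)$ are $(\theta f,-p^tf)$ for some $f$. So $f$ and $\theta f$ lie in $I$, and $f=g_1g_2$ with $g_1,g_2\in I$ since $\Phi$ is separable. Applying \eqref{gdb} to $d[f]=[g_1]d[g_2]+[g_2]d[g_1]$, we get $d[f]=a'\dlog z+db'$. Here $a'\in W_{n-t}(\fJ I)$ has leading coordinate $\theta f$, and $b'\in W_{n-t}(I)$ has leading coordinate zero. The pair $(V^ta',p^tV^t(b'-[f]))$ represents zero, and we subtract it from $(a,b)$.

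It follows that the $s$-th graded piece of $M_n$ is $(\fj\oplus\cO)/\{(\theta f(x),-p^sf(x))\}$. Projection to the second factor gives (ii).
\end{proof}

\textbf{Remark:} The operators act on these generators by the relations of Section 2. The product is determined by the Leibniz rule and
\[V^s[x]^i\cdot dV^t[x]^j=V^s([x]^{i+p^{s-t}j})(j\dlog x+\eta)\qquad(1\le t\le s),\]
where for $p=2$ one has $\eta V^s[x]^i=V^s(d([x]^ih)-i[x]^ih\dlog x)$.

\medskip
We write $M_n(K)$ for the log module when the field varies.

\begin{cor}\label{length}
\begin{itemize}
\item[(i)] The length of $M_n$ is $n\operatorname{length}(M_1)+en(n-1)/2$.
\item[(ii)] The map $V:M_{n-1}\to M_n$ is injective.
\item[(iii)] The non-log module is the kernel of the residue map $M_n(K)\to W_n(k)$, which takes $a\dlog\pi+db$ to the class of $a$.
\item[(iv)] For $L/K$ finite, $M_n(K)\to M_n(L)$ is injective. If $L/K$ is Galois of degree prime to $p$, the image is the module of invariants.
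\end{itemize}
\end{cor}

\begin{proof}
The lengths and the injectivity statements are checked on the graded pieces of Proposition \ref{pres}(ii). There $V$ induces the identity on $M_1$ and $p:\cO/p^s\to\cO/p^{s+1}$. The kernel in (iii) is read from Proposition \ref{pres}(i). For (iv), the map $\cO_L\otimes_\cO M_1(K)\to M_1(L)$ has the relative log differentials as cokernel. It is injective, by counting lengths with the transitivity of the different, and it is bijective if $L/K$ is tame.
\end{proof}

\subsection{Reduction modulo $p$}
For $p$ odd, the log case of part (i) below is in \cite[\S3]{HM03}.

\begin{lemma}\label{modp}
\begin{itemize}
\item[(i)] In the log case $M_n/p\cong Z_\cO\oplus U_\cO$ by $(a,b)\mapsto a\dlog\pi+db$, and the dimension is $ne$. In the non-log case the dimension is $ne$ if $n\le v_p(e)$, and $ne-1$ otherwise.
\item[(ii)] $M_n$ is spanned by $dW_n(\cO)$ and the forms $[\pi]^i\dlog\pi$ with $\pi^i\in\fj$ and $p\mid i$.
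\item[(iii)] Suppose $p^m>pe$. Then $V^mM_n\subset pM_{n+m}$, the map $dV^m:W_n(\cO)/p\to M_{n+m}/p$ is injective, and $F^mW_{n+m}(\cO)\subset\Lambda+pW_n(\cO)$.
\end{itemize}
\end{lemma}

\begin{proof}
Modulo $p$, the relations of Proposition \ref{pres} span $U_\fj\oplus0$ and the pairs $(i[\pi]^i,-[\pi]^i)$, inside a space of dimension $2ne$. This gives the log case of (i), and (ii) follows by Nakayama's lemma.

In the non-log case $\dim U_\fm=ne-\lfloor N_n\rfloor$. The pair with index $i$ is non-zero exactly when $i<N_n$, or $i=N_n$ is prime to $p$. So there are $ne$ independent relations if $N_n\in p\Z$, and $ne+1$ otherwise. The condition $N_n\in p\Z$ means that $n\le v_p(e)$.

If $p^m>pe$, the interval $[N_m,pe/(p-1))$ has length less than $1/(p-1)$, so it contains no integer. By Lemma \ref{weights} the image of $V^m$ modulo $p$ therefore lies in $U_\fj$. Together with $Vd=p\,dV$ this gives the first claim in (iii). It gives the second because $db\equiv0$ forces $b\in Z_\cO$. The third holds since $FV=p$ and $[\pi]^{p^m}\equiv0$.
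\end{proof}

\begin{prop}\label{vanish}
In both cases the de Rham-Witt complex is zero in degrees $\ge2$.
\end{prop}

\begin{proof}
It is enough to treat degree two. Let $\omega=d[\pi]$ in the non-log case and $\omega=\dlog\pi$ in the log case. Then $d\omega$ is $\eta\omega$ or $0$, the square $\omega^2$ is a multiple of $\eta\omega$, and $d\lambda(f)\cdot\omega=\lambda(\theta f)\eta\omega$ (see \cite[Lemma 4.2]{C}). At level one $\eta=0$, which proves the claim there. By induction, all two-forms of level $n$ lie in $\operatorname{Fil}^{n-1}$, and so in $dV^{n-1}M_1\subset d(W_n(\fj)\dlog\pi)$.

Let $U$ be the $\Lambda$-span of the $V^s[\pi]^i$ with $s\ge1$ and $p\nmid i$. By Lemma \ref{weights} and Nakayama's lemma, $W_n(\fj)=\lambda(\fJ)+U$ and $W_n(\cO)=\lambda(P)+U$. Also $U\omega\subset U\dlog\pi\subset p\,dW_n(\cO)$, and $d$ kills the last module. Hence every two-form is a multiple of $\eta\omega$. This settles odd $p$.

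For $p=2$ write $h=\lambda(f)+u$ with $u\in U$. Then
\[\eta\omega=dh\cdot\omega=\lambda(\theta f)\eta\omega-u\,d\omega.\]
Both $\lambda(\theta f)$ and $u$ lie in the maximal ideal of the local ring $W_n(\cO)$, so $\eta\omega=0$.
\end{proof}

\subsection{A recursion in the level}

\begin{prop}\label{shift}
Let $\kappa=v_p(e)+2$. Then $V$ maps $p^\kappa M_{n-1}$ isomorphically onto $p^{\kappa+1}M_n$.
\end{prop}

\begin{proof}
Put $\epsilon=p-V(1)$. Since $F\epsilon=0$, this element kills the image of $V$. Moreover
\[\epsilon\,dVb=dV(1)\cdot Vb=V(\eta b).\]
So $p\epsilon$ kills $\operatorname{Fil}^1M_n$. The standard bound $\fd\mid\pi^{e-1}e$ shows that $p^{\kappa-1}$ kills $M_1$. Therefore $p^\kappa\epsilon$ kills $M_n$, which means that $p^{\kappa+1}=p^\kappa VF$ on $M_n$.

By Lemma \ref{modp}(ii) and $FdV=d+\eta$ we have $pFM_n=pM_{n-1}$. Thus $p^{\kappa+1}M_n=V(p^\kappa M_{n-1})$, and $V$ is injective.
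\end{proof}

\section{Computations}

\subsection{The de Rham-Witt complex of a tamely ramified ring}

\begin{thm}\label{tame}
If $p\nmid e$, there are isomorphisms of $\Lambda$-modules
\[W_n\Omega^1_\cO\cong\bigoplus_{s=0}^{n-1}\cO/p^s\fd,\qquad W_n\Omega^1_{(\cO,\cO\smallsetminus0)}\cong\bigoplus_{s=1}^{n}\cO/p^s.\]
\end{thm}

\begin{proof}
Choose $\pi$ with $\pi^e=p$. The Galois group $\mu_e$ splits everything into $e$ eigenspaces, which $F$ and $V$ permute. We begin with the log case. Each eigenspace of $M_n$ has length $n(n+1)/2$ by Proposition \ref{pres}(ii), and has $n$ cyclic summands by Lemma \ref{modp}(i).

We claim that each has a summand $\Lambda/p$. For $0\le i<e$ we need an element $y\notin pM_n$ with $py=0$ that transforms like $\pi^i$.
\begin{itemize}
\item If $e+i<N_n$, take $y=[\pi]^idV(1)=dc-ic\dlog\pi$, where $c=V[\pi]^{pi}$. Since $c$ has weight $e+i$, its component in $Z_\cO$ is $\lambda(f)$ with $f$ of order $e+i$ in $z$. The component of $y$ in $Z_\cO$ is $\lambda(\theta f-if)$, which is non-zero as $p\nmid e$.
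\item If $e+i\ge N_n$, then $[\pi]^{e+i}=pc$ for some $c$. Take $y=dc-(e+i)c\dlog\pi$. Its image in $M_1=\cO/p$ is $-e\pi^i\ne0$.
\end{itemize}

Now we show by induction that the summands of each eigenspace have lengths $1,\dots,n$. For $n\le2$ their number and total length force this. For $n\ge3$, Proposition \ref{shift} with $\kappa=2$ shows that the lengths greater than $3$ are $4,\dots,n$. The other three are at most $3$, have sum $6$, and include $1$. They are therefore $1,2,3$.

By Corollary \ref{length}(iii), the non-trivial eigenspaces are the same in the non-log case. The invariants contain $W_n\Omega^1_\Lambda=\bigoplus_{s<n}\Lambda/p^s$, and have the same length. Since $\cO/p^s\fd\cong(\Lambda/p^{s+1})^{e-1}\oplus\Lambda/p^s$, the theorem follows.
\end{proof}

\subsection{The big de Rham-Witt complex of a ring of integers}

\begin{thm}\label{global}
Let $A$ be the ring of integers of a number field of degree $g$, with different $\fd$ and discriminant $D$.
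\begin{itemize}
\item[(i)] $\W_S\Omega^q_A=0$ for $q\ge2$, and $\W_S\Omega^1_A$ is finite of order $\prod_{m\in S}m^g|D|$.
\item[(ii)] The $p$-primary parts of $\W_S\Omega^1_A$ and $\bigoplus_{m\in S}A/m\fd$ are isomorphic for all $S$ if and only if $A$ is at most tamely ramified above $p$.
\end{itemize}
\end{thm}

\begin{proof}
The localization of $\W_S\Omega^q_A$ at $p$ is $\W_S\Omega^q_{A_{(p)}}$. The idempotents $V_m(1)/m$, for $p\nmid m$, decompose it as
\[\prod_{m\in S,\ p\nmid m}W_{n(m)}\Omega^q_{A_{(p)}},\qquad n(m)=\#\{s\ge0:mp^s\in S\};\]
see \cite[Corollary 1.2.6]{HM01}, and \cite{He15} for the agreement with the definition in \cite{C}. The ring $\Lambda\otimes A$ is a product of rings $\cO$, each prime above $p$ contributing as many factors as its residue degree. By \eqref{base}, part (i) follows from Proposition \ref{vanish} and Corollary \ref{length}(i). The ``if'' in (ii) follows from Theorem \ref{tame}.

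Conversely, take $S=\{1,p,\dots,p^{n-1}\}$ with $n>v_p(e)$ for every factor $\cO$. By Lemma \ref{modp}(i) each factor contributes $ne-1$ cyclic summands to the first group. It contributes $ne-1$ to the second if it is tame. It contributes $ne$ if it is wild, since then $\fd\cO\subset p\cO$.
\end{proof}

\subsection{The de Rham-Witt complex of a cyclotomic ring}
With the reduction just made, the next theorem and \eqref{forZ} give $\W_S\Omega^1_{\Z[\zeta_N]}$ for all $S$ and $N$.

\begin{thm}\label{cyclo}
Let $\zeta$ be a primitive $p^m$-th root of unity, $m\ge1$, and let $e=(p-1)p^{m-1}$. Then
\[W_n\Omega^1_{\Z_{(p)}[\zeta]}\cong B\oplus\bigoplus_{t=1}^{\min(m,n)-1}\Bigl((\Z/p^{m+n-t})^{p^t-2}\oplus\Z/p^{m+n-2t}\Bigr)^{(p-1)p^{m-t-1}},\]
where
\[B=\begin{cases}\bigl((\Z/p^m)^{p^n-2}\oplus\Z/p^{m-n}\bigr)^{p^{m-n}},&n\le m,\\[2pt]
(\Z/p^m)^{p^m-1}\oplus\bigoplus_{m<j<n}(\Z/p^j)^e\oplus(\Z/p^n)^{e-1},&n>m.\end{cases}\]
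\end{thm}

\begin{proof}
We use \eqref{base} and Proposition \ref{pres} with $x=\zeta$. For $0\le s<n$ and $i\in\Z/p^m$ put $w_{s,i}=V^s[\zeta]^i$, and put $w_{n,i}=0$ for $p\mid i$. Ghost components show that $\sum_{\xi^p=1}[\xi]=V(1)$. Hence
\[w_{s,i}=\sum_{pi'=i}w_{s-1,i'}\qquad(1\le s\le n,\ p\mid i).\]
These relations present $W_n(\cO)$, since their leading terms present $\cO$. Regard $(s-1,i')$ as a child of $(s,i)$. We obtain a forest with roots $(n,j)$, $p\mid j$, whose leaves are the $(s,i)$ with $s=0$ or $p\nmid i$. So $W_n(\cO)$ is generated by the leaves, with one relation for each tree: the sum of its leaves is zero.

Put $X_{s,i}=w_{s,i}\dlog\zeta$ and $Y_{s,i}=dw_{s,i}$. The relations of Proposition \ref{pres} read $p^mX_{s,i}=0$ and $p^sY_{s,i}=iX_{s,i}$. At a vertex with children they follow from the relations at the children. Thus a leaf contributes one generator of order $p^{m+s}$, namely $X_{0,i}$ if $s=0$ and $Y_{s,i}$ if $s>0$. Each tree contributes the two relations $\sum X=0$ and $\sum Y=0$. There are three kinds of trees.

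First let $j\ne0$ have valuation $t<n$. The leaves have $s=n-t$, and $i$ runs through the $p^t$ elements of a class $i_0$ modulo $p^{m-t}$. The relation $\sum Y=0$ eliminates $Y_{s,i_0}$. The other becomes $\sum p^s(i^{-1}-i_0^{-1})Y_{s,i}=0$, and the least valuation of its coefficients is $s+m-t$. These trees give the term with index $t$.

Next let $n\le m$ and $p^n\mid j$. The leaves have $s=0$, and $i$ runs through a class $i_0$ modulo $p^{m-n}$. The relations are $\sum X_{0,i}=0$ and $\sum(i-i_0)X_{0,i}=0$. These $p^{m-n}$ trees give $B$.

Finally let $n>m$ and $j=0$. The leaves are all $(0,i)$, and all $(s,i)$ with $1\le s\le n-m$ and $p\nmid i$. The relation $\sum Y=0$ eliminates a generator of the largest order $p^n$, and does not involve $X_{0,0}$. The relation $\sum X=0$ is a sum of elements killed by $p^m$, and eliminates $X_{0,0}$. What remains is $B$.
\end{proof}

\subsection{The de Rham-Witt complex under arbitrary ramification}
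Let $m_j(n)$ be the number of summands $\Lambda/p^j$ of $M_n$. Recall that $\sw_v$ is the largest upper break of $K(\mu_{p^v})/K$. Put
\[\kappa=v_p(e)+2,\qquad\rho=2+\lfloor\log_pe\rfloor,\qquad n_0=(\rho+2)^2,\]
so that $\kappa\le\rho$ and $p^\rho>pe$.

\begin{thm}\label{wild}
For every $p$ and every $\cO$, in the log and in the non-log case:
\begin{itemize}
\item[(i)] $m_j(n)=\sw_{j+1}-\sw_j$ for $1\le j\le n-n_0$;
\item[(ii)] $m_{j+1}(n+1)=m_j(n)$ for $j>\kappa$, and $m_j(n)=0$ for $j\ge n+\kappa$.
\end{itemize}
\end{thm}

Part (ii) follows from Proposition \ref{shift}. For (i) we first describe the torsion of $M_\infty(K)=\varprojlim M_n(K)$, and then return to finite level.

Since $M_n$ is killed by a power of $p$, the module structure, $d$ and $\dlog$ extend to the completion of $\cO$. From here on we replace all fields by their completions, keeping the same modules $M_n$. These have finite length, so passage to the limit is exact. In particular Lemma \ref{modp}(iii) holds in the limit, and the kernel of $M_\infty\to M_n$ is $V^nM_\infty+dV^nW(\cO)$. Put $T_v(K)=M_\infty(K)[p^v]$.

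The first lemma is an algebraic counterpart of the description of $\operatorname{TR}_2$ with finite coefficients in \cite{HM03}, where $p$ is odd.

\begin{lemma}\label{roots}
Let $L$ be a finite extension of $K$ that contains $\mu_p$.
\begin{itemize}
\item[(i)] If $p^{n-1}(p-1)>e_L$, then $y\mapsto[y]\dlog\zeta_p$ induces an isomorphism of $\cO_L/p$ onto $M_n(L)[p]/V(M_{n-1}(L)[p])$.
\item[(ii)] If $\mu_{p^v}\subset L$, then $a\otimes\zeta\mapsto a\dlog\zeta$ is an isomorphism $W(\cO_L)\otimes\mu_{p^v}\to T_v(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both sides of (i) have dimension $e_L$, by Lemma \ref{modp}(i) and the injectivity of $V$. So we prove injectivity. Work in $L'=L(\mu_{p^3})$, with its own $\pi$, $\Phi$, $e$ and $N_n$, and with the valuation normalized by $\operatorname{val}(p)=1$. The quotient $Q=M_n(L')/VM_{n-1}(L')$ is an $\cO_{L'}$-module, and $pQ\subset\cO_{L'}\dlog\pi$.

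Suppose $u\dlog\pi=0$ in $Q$. By Proposition \ref{pres}, $u=\theta f(\pi)$ for some $f$ with $\lambda(f)\in pVW_{n-1}(\cO_{L'})$. Then $f=g\Phi$, and $f$ modulo $p$ has order at least $N_n$ in $z$ by Lemma \ref{weights}. As $\Phi\equiv z^e$, we find
\[\operatorname{val}(u)\ge\operatorname{val}(\pi\Phi'(\pi))+p^{-1}+\dots+p^{1-n}.\]
Now $\dlog\zeta_{p^2}=p\dlog\zeta_{p^3}$ is a multiple $u_0\dlog\pi$ in $Q$. By the proof of Corollary \ref{length}(iv), its annihilator in $M_1(L')$ is generated by the different of $\Lambda[\zeta_{p^2}]$, of valuation $2-1/(p-1)$. This determines $\operatorname{val}(u_0)$. If $y\dlog\zeta_p=0$ in $Q$, we apply the inequality to $u=pyu_0$ and get
\[\operatorname{val}(y)\ge1-\frac{p^{1-n}}{p-1}>1-\frac1{e_L}.\]
So $y\in p\cO_L$, which proves (i).

Iterating (i) shows that $W(\cO_L)\dlog\zeta_p$ and $T_1(L)$ have the same image at every level. It also shows that an element of $W(\cO_L)/p$ that kills $\dlog\zeta_p$ is divisible by every power of $V$. This proves (ii) for $v=1$. The general case follows by induction from the exact sequence $0\to T_{v-1}\to T_v\to T_1$.
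\end{proof}

Galois descent for these groups is discussed in \cite{He06}. We need it only for the torsion.

\begin{lemma}\label{descent}
Let $L/K$ be finite Galois with group $G$, and suppose $\mu_{p^v}\subset L$. Then $T_v(K)=(W(\cO_L)\otimes\mu_{p^v})^G$.
\end{lemma}

\begin{proof}
We first show that $\Tr=\sum_{\sigma\in G}\sigma$ maps $M_n(L)$ into $M_n(K)$, for any finite Galois extension. Since $G$ is solvable we may assume that it has prime order, and by Corollary \ref{length}(iv) that the order is $p$. Let $\pi_K$ be the norm of $\pi_L$. In the basis of Lemma \ref{weights} we may replace $[\pi_L]^{pi}$ by $[\pi_K]^i$, which has the same weight. The other basis elements become exact when multiplied by $\dlog\pi_L$. So every element of $M_n(L)$ is $a\dlog\pi_L+db$ with $a\in W_n(\cO_K)$. Its trace is $a\dlog\pi_K+d\Tr b$.

As $k$ is algebraically closed, $L^*$ is cohomologically trivial \cite[X, \S7]{Se}. So is its tensor product with the torsion-free module $W(\cO_L)$ \cite[IX, \S5]{Se}. The map $W(\cO_L)\otimes\mu_{p^v}\to M_\infty(L)$ factors through this tensor product. It therefore takes invariants to traces, which lie in $M_\infty(K)$. The opposite inclusion follows from Lemma \ref{roots}(ii) and Corollary \ref{length}(iv).
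\end{proof}

By this lemma and Proposition \ref{swan} in the appendix, applied to the cyclotomic character,
\begin{equation}\label{limit}
\dim_kT_1(K)/p^{v-1}T_v(K)=\sw_v.
\end{equation}

\begin{prop}\label{finite}
If $n\ge\max(\rho v,2\rho+2v+1)$, then in both cases $M_n$ has exactly $\sw_v$ non-zero cyclic summands of length less than $v$.
\end{prop}

\begin{proof}
The number in question is the dimension of $Q=M_n[p]/p^{v-1}(M_n[p^v])$. Torsion elements of $M_\infty(K)$ have residue zero, since $W(k)$ is torsion-free. So in both cases there is a map $T_1(K)/p^{v-1}T_v(K)\to Q$. By \eqref{limit} it suffices to show that it is bijective.

Put $r=\rho-1$. Lemma \ref{roots}(i) applies to $K(\mu_p)$ at all levels above $r$. We iterate it and average over $\Gal(K(\mu_p)/K)$. This shows that every element of $M_n(K)[p]$ is $t+V^{n-r}\omega$ with $t\in T_1(K)$ and $\omega\in M_r(K)[p]$. If the element has residue zero, so does $\omega$. In both cases $V^{n-r}\omega\in p^{v-1}M_n$, by Lemma \ref{modp}(iii). This proves surjectivity.

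For injectivity, let $t\in T_1(K)$ become divisible by $p^{v-1}$ in $M_n(K)$. Since $V^nM_\infty\subset p^{v-1}M_\infty$, we can write $t=p^{v-1}y+dV^nw$. It is enough to show that $p^{v-1}$ divides $w$. Otherwise $w=p^iw'$ with $i<v-1$ and $w'\notin pW(\cO)$. The element $dV^nw'+p^{v-1-i}y$ is killed by $p^{i+1}$. So over $L=K(\mu_{p^v})$ we have
\[dV^nw'\equiv a\dlog\zeta_{p^v}\pmod{pM_\infty(L)}\]
for some $a\in W(\cO_L)$.

Put $b=\rho+v$ and $m=n-b-1$, so that $m\ge b$ and $p^b>pe_L$. We apply $F^b$ and $F^{b+1}$, and use Lemma \ref{modp}(iii) for $L$. The terms involving $\eta$ lie in $V^mM_\infty(L)$ and vanish modulo $p$. With $\gamma\in k$ the class of $F^ba$, we get
\[dV^{m+1}w'\equiv\gamma\dlog\zeta_{p^v},\qquad dV^mw'\equiv\gamma^p\dlog\zeta_{p^v}.\]
Since $dV^m$ is injective modulo $p$, it follows that $w'\equiv\gamma'Vw'$ for some $\gamma'\in k$. Hence $w'\in pW(\cO_L)\cap W(\cO)=pW(\cO)$, a contradiction.
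\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}(i)]
Proposition \ref{finite}, for $v=j$ and $v=j+1$, gives the formula whenever $n\ge\max(\rho(j+1),2\rho+2j+3)$. For $j\le\kappa+1\le\rho+1$ this inequality follows from $n\ge j+n_0$. For larger $j$, part (ii) gives $m_j(n)=m_{\kappa+1}(n-j+\kappa+1)$. This is constant for $n\ge j+n_0$, so it equals its value $\sw_{j+1}-\sw_j$ for large $n$.
\end{proof}

\textbf{Remark:} For $n\ge n_0+\kappa$, part (ii) identifies the multiplicities not covered by (i) with multiplicities at the single level $n_0+\kappa$. These are given by the Smith normal form of the presentation in Proposition \ref{pres}. At any level $n$ the relations with $i\le2e(n+\kappa+1)$ suffice, by Nakayama's lemma, because $p$ divides $[\pi]^{2e}$ and $p^{n+\kappa}$ kills $M_n$.

\section{Appendix: Galois cohomology of Witt vectors}

All fields here are finite extensions of the fraction field of $W(k)$. We use the theorem of Hogadi and Pisolkar \cite{HP}: for every finite Galois extension $L/E$ of such fields,
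\begin{equation}\label{HP}
H^1(\Gal(L/E),W(\cO_L))=0.
\end{equation}
For an automorphism $\sigma$ of $L$ put $i(\sigma)=v_L(\sigma\pi_L/\pi_L-1)$.

\begin{lemma}\label{tate}
Let $L/E$ be cyclic of degree $p$ with generator $\sigma$, and let $l=i(\sigma)$. Then $\nu(y)=[N_{L/E}y]$ induces a ring isomorphism
\[\cO_L/\fm_L^l\longrightarrow H:=W(\cO_E)/\Tr W(\cO_L).\]
In particular $l\le e_L$.
\end{lemma}

\begin{proof}
The map $a\mapsto\prod_i\sigma^ia$ from $W(\cO_L)$ to $H$ is a ring homomorphism, since the mixed terms in the image of a sum form free orbits. It takes $VW(\cO_L)$ into $pH=0$. So $\nu$ is a ring homomorphism $\cO_L\to H$. The norm $N:\cO_L\to\cO_E$ is surjective, so the image of $\nu$ contains all Teichm\"uller elements.

The identity $1-T\sum x_i=\prod_w(1-x^wT^{|w|})$, in which $w$ runs over the aperiodic necklaces, gives $[\sum x_i]=\sum_s\sum_{|w|=p^s}V^s[x^w]$. Take $x_i=\sigma^iy$ for $i\in\Z/p$. Free orbits of necklaces contribute traces. A fixed necklace contains all letters equally often, and there are $p-1$ fixed necklaces of length $p$. Hence
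\begin{equation}\label{necklace}
[\Tr y]-\Tr[y]=Vc,\qquad c=-[Ny]+\sum_{s\ge1}c_sV^s[Ny]^{p^s}\ \text{ in }H,
\end{equation}
for certain integers $c_s$.

Let $H_j$ be the image of $W(\fm_E^j)$ in $H$. By \cite[V, \S3]{Se}, $\Tr\fm_L^j\subset\fm_E^{j+1}$ for $j<l$, and $\Tr\fm_L^l=\fm_E^l$. The first fact and \eqref{necklace} give $VH_j\subset H_{j+1}$ for $1\le j<l$. This also holds for $j=0$, because $VW(k)=pW(k)$. The second fact gives $W(\fm_E^l)\subset\Tr W(\cO_L)+VW(\fm_E^l)$, so $H_l=0$ by $V$-adic completeness. Thus $H$ is generated additively by Teichm\"uller elements. So $\nu$ is surjective, and it kills $\fm_L^l$.

Finally take $y=(\sigma-1)\pi_L^{-1}$, which has valuation $l-1$ and trace zero. In \eqref{necklace} we have $c=-\nu(y)$ in $H$, as $VH_{l-1}=0$. If $\nu(y)=0$, then $c=\Tr c'$ and $[y]+Vc'$ has trace zero. By \eqref{HP} this gives $y\in(\sigma-1)\cO_L\subset\fm_L^{l+1}$, which is false.
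\end{proof}

\begin{lemma}\label{sen}
Let $G=\Gal(L/K)$ be abelian, $B\subset G$ a cyclic subgroup, and $l\le e_L$ a lower ramification break of $G$. For every character $\omega:B\to k^*$,
\[\dim_k(\cO_L/\fm_L^l\otimes\omega)^B=\sum_{u=1}^l[B:B_u]^{-1}.\]
\end{lemma}

\begin{proof}
Write $B=\Delta\times\langle\sigma\rangle$, where $\langle\sigma\rangle$ is the $p$-Sylow subgroup. Following Sen \cite{Sen}, put $x_\mu=\prod_{0\le j<\mu}\sigma^j\pi_L$. Then $x_\mu$ has valuation $\mu$, and $(\sigma-1)x_\mu$ has valuation $\mu+i(\sigma^\mu)$. The finite numbers among the latter are distinct. Indeed, if $v_p(\mu)<v_p(\mu')$, the Hasse-Arf theorem gives $i(\sigma^\mu)\equiv i(\sigma^{\mu'})$ modulo $p^{v_p(\mu)+1}$.

So the $x_\mu$ with $0\le\mu<l$ and $\sigma^\mu\in B_{l-\mu}$ form a basis of the $\sigma$-invariants. The group $\Delta$ acts on $\fm_L^\mu/\fm_L^{\mu+1}$ by the $\mu$-th power of a faithful character. Setting $u=l-\mu$, we must therefore count the $u\in[1,l]$ in a certain class modulo $[B:B_u]$, and this class depends only on $B_u$. By Hasse-Arf, each maximal interval in $[1,l]$ on which $G_u$ is constant has cardinality divisible by $[G:G_u]$, hence by $[B:B_u]$. The formula follows.
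\end{proof}

Let $\psi:\Gal(\overline K/K)\to\Z_p^*$ be a continuous character. For a finite Galois extension $L/K$ that trivializes $\psi$ modulo $p^v$, put
\[T_v(\psi)=(W(\cO_L)\otimes\Z/p^v(\psi))^{\Gal(L/K)}.\]
By \eqref{HP} this does not depend on $L$. The complex $0\to T_{v-1}(\psi)\to T_v(\psi)\to T_1(\psi)$ is exact. Let $q_v(\psi)$ be the length of the cokernel of its last map.

\begin{prop}\label{swan}
The number $q_v(\psi)$ is the largest upper break of the extension cut out by $\psi$ modulo $p^v$, or $0$ if this extension is trivial.
\end{prop}

\begin{proof}
Let $L$ be this extension, $G\subset(\Z/p^v)^*$ its group, and $W=W(\cO_L)$. If $p\nmid|G|$, both numbers are zero. So assume that $p$ divides $|G|$.

\emph{Case 1: $p$ is odd, or $-1\notin G$.} Then $G$ is cyclic. If an integer $g$ represents an element of $G$ of order $p^r>1$, then $v_p(g^{p^r}-1)=v$. It follows that $\Z/p^v(\psi)$ is cohomologically trivial, and so is its tensor product with $W$. Hence $T_v(\psi)$ consists of traces, and the cokernel is $\hat H^0(G,W\otimes\Z/p(\psi))$.

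Let $\omega$ be the Teichm\"uller lift of $\psi$ modulo $p$, and $W'=W\otimes\omega$. Since $\omega$ has order prime to $p$, \eqref{HP} also holds after twisting by $\omega$. So the cokernel is $\hat H^0(G,W')/p$.

Let $G'\subset G$ have order $p$. Its break $l$ is the largest lower break of $G$. Since $H^1(G',W')=0$, we have the exact sequence
\[H^2(G/G',W'^{G'})\to H^2(G,W')\to H^2(G',W')^G\to H^3(G/G',W'^{G'}).\]
The last term vanishes by periodicity and \eqref{HP}. Under periodicity the first map is induced by multiplication by $p$ on $W'^G$. By Lemma \ref{tate}, which is compatible with the action of $G$,
\[\hat H^0(G,W')/p\cong(\cO_L/\fm_L^l\otimes\omega)^G.\]
By Lemma \ref{sen} its dimension is $\sum_{u=1}^l[G:G_u]^{-1}$, the largest upper break.

\emph{Case 2: $p=2$, $v\ge2$, and $\tau=-1\in G$.} Then $G=\langle\tau\rangle\times B$, where $B$ consists of the elements congruent to $1$ modulo $4$. Let $K'=L^B$, and let $\psi'$ be the product of $\psi$ with the quadratic character of $K'/K$. Case 1 applies to $\psi'$ and to $\psi|_{K'}$. For $1\le u\le v$ there is an exact sequence
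\[0\to T_u(\psi')\to T_u(\psi|_{K'})\xrightarrow{\Tr}T_u(\psi)\to Y_u\to0,\]
which defines $Y_u$. We will see that $Y_u$ has finite length $y_u$. Taking Euler characteristics of the complexes $T_{v-1}\to T_v\to T_1$ then gives
\begin{equation}\label{euler}
q_v(\psi)=q_v(\psi|_{K'})-q_v(\psi')+y_1-y_v+y_{v-1}.
\end{equation}

By Lemma \ref{tate}, $y_1$ is the break of $K'/K$. We compute $y_v$; the same argument applies to every $u\ge2$. The module $T_v(\psi|_{K'})$ consists of traces for $B$, so $Y_v=\hat H^0(G,W\otimes\Z/2^v(\psi))$. Let $\gamma$ generate $B$, and represent it by an integer $g$ with $v_2(g^{|B|}-1)=v$. Let $X$ be the $\Z_2[G]$-module induced from the sign character of $\langle\tau\rangle$. Then
\[0\to X\xrightarrow{\gamma-g}X\to\Z/2^v(\psi)\to0\]
is exact. By Shapiro's lemma, \eqref{HP} and Lemma \ref{tate}, we have $\hat H^0(G,W\otimes X)=0$ and $H^1(G,W\otimes X)\cong\cO_L/\fm_L^{i(\tau)}$. The latter is killed by $2$ and $g$ is odd, so $Y_v\cong(\cO_L/\fm_L^{i(\tau)})^B$. Lemma \ref{sen} gives $y_v=\sum_{u=1}^{i(\tau)}[B:B_u]^{-1}$.

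We pass from the lower numbering $u$ to the upper numbering $x$. Then $du/[B:B_u]=[G:BG^x]\,dx$. Hence $y_v$ is the measure of the set of $x>0$ with $\tau\in G^x$. For $v=2$, the first two terms on the right of \eqref{euler} vanish and $y_2=y_1$, so we are done.

For $v\ge3$, each of the five terms in \eqref{euler} is the integral over $x>0$ of a function of the subgroup $U=G^x$. In order, these functions are
\[[G:BU]\,\mathbf 1_{U\cap B\ne1},\qquad\mathbf 1_{U\not\subset\langle\tau\rangle},\qquad\mathbf 1_{U\not\subset B},\qquad\mathbf 1_{\tau\in U},\qquad\mathbf 1_{\tau\in U\bmod2^{v-1}}.\]
They all vanish for $U=1$. For $U\ne1$ their signed sum is given by the following table.
\[\begin{array}{l|l}
U\subset B&2-1+0-0+0\\
U=\langle-1\rangle&0-0+1-1+1\\
U=\langle-1+2^{v-1}\rangle&0-1+1-0+1\\
U\not\subset B,\ U\cap B\ne1&1-1+1-c+c
\end{array}\]
In the last row the final two values are equal because $1+2^{v-1}\in U$. The sum is $1$ in every row. So $q_v(\psi)$ is the measure of the set of $x>0$ with $G^x\ne1$, which is the largest upper break.
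\end{proof}

\end{document}
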